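\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\tmf}{transcendental meromorphic function}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of slow escape]{A short proof of slow escape for
meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rippon and Stallard that the
Julia set of every {\tmf} contains points which escape to $\infty$ as
slowly as we please. The proof rests on a blowing-up property for
orbits that avoid a given disc. It needs no estimates of the maximum or
minimum modulus, and it treats all functions together, whatever the
number of poles.
\end{abstract}

\maketitle

\section{Introduction}

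Let $f:\C\to\hat{\C}$ be a {\tmf}, possibly entire, and write $f^n$,
$n\ge 0$, for its iterates. The points near which all the iterates are
defined and form a normal family make up the {\it Fatou set} $F(f)$,
and the {\it Julia set} is $J(f)=\C\setminus F(f)$. We refer
to~\cite{Ber} for the basic theory.

Our subject is the {\it escaping set}
\[
I(f)=\{z: f^n(z)\in\C\text{ for all }n,\text{ and }
f^n(z)\to\infty\text{ as }n\to\infty\}.
\]
This set always meets $J(f)$, as was shown by Eremenko~\cite{E} for
entire functions and by Dom\'inguez~\cite{D} in general; see
also the survey~\cite{BR}. Rippon and Stallard~\cite[Theorem~1]{RS11}
strengthened this as follows.

\begin{theorem}\label{main}
Suppose that $f$ is a {\tmf} and that $(a_n)$ is a sequence of positive
numbers tending to $\infty$. Then there are a point
$\zeta\in I(f)\cap J(f)$ and an integer $N$ for which
\[
|f^n(\zeta)|\le a_n,\quad\text{for }n\ge N.
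\]
\end{theorem}

The proof in~\cite{RS11} constructs a sequence of sets tending to
$\infty$, each covered by the image of the one before, and holds up an
orbit for a long time in some of them. When $f$ has finitely many
poles, the sets come from two annulus covering lemmas, used according
as the minimum modulus is small or large, and a further argument is
needed if it is eventually always large on these annuli. When $f$ has
infinitely many poles, they come from the Ahlfors five islands theorem.

Several later proofs and extensions follow this plan. For entire
functions, Rippon and Stallard~\cite{RS15} sharpened the covering
lemmas and obtained slow escape from a description of annular
itineraries. Waterman~\cite{Wat} found slowly escaping orbits within
certain tracts. Nicks~\cite{N} treated quasiregular maps, using normal
families of rescalings and a separate argument for maps with the `pits
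effect'. Warren~\cite{War} extended this to quasimeromorphic maps, and
so gave a proof for functions with poles that avoids the five islands
theorem. It still separates finitely many from infinitely many poles,
and in the first case it needs a growth theorem for the maximum modulus
and the pits effect dichotomy.

Here we keep the idea of holding up an orbit, which is due to Rippon
and Stallard, but we do not try to find out what the image of any
particular annulus covers. Recall the {\it blowing-up property}: the
forward images of an open set that meets $J(f)$ cover the plane, apart
from at most two points. This alone does not give escaping points,
because the orbits involved may pass close to the origin on the way. We
show that, for a wide enough annulus, the orbits that do so can be
discarded. We write
\[
B(0,r)=\{z:|z|<r\}\quad\text{and}\quad A(r,R)=\{z\in\C:r<|z|<R\},
\]
where $R=\infty$ is allowed.

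\begin{theorem}\label{blow}
Let $f$ be a {\tmf} and let $r>0$. Then there is a finite $R>r$ with
the following property. If $f$ takes the value $w\in\C$ infinitely
often, then there exist $z\in A(r,R)$ and $m\ge 1$ such that
\[
f^m(z)=w\quad\text{and}\quad f^n(z)\in A(r,\infty),\quad
\text{for }0\le n<m.
\]
\end{theorem}

Section~2 contains two simple facts about the hyperbolic metric, from
which we obtain Theorem~\ref{blow} in Section~3. In Section~4 we deduce
Theorem~\ref{main} by a compactness argument. The only results we quote
are Picard's theorem, Koebe's distortion theorem, the existence of the
hyperbolic metric, and the standard facts that $J(f)$ is closed,
infinite and backwards invariant~\cite{Ber}.

\section{Preliminary results}

Let $\Omega\subset\C$ be an open set that omits at least two points
of~$\C$. Each component of $\Omega$ has an analytic universal covering
map $\phi$, defined on the unit disc $\D$, and the {\it hyperbolic
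density} $\rho$ of $\Omega$ is the smooth positive function given by
\begin{equation}\label{density}
\rho(\phi(u))|\phi'(u)|=\rho_{\D}(u)=\frac{2}{1-|u|^2},\quad
\text{for }u\in\D.
\end{equation}
It satisfies $\Delta\log\rho=\rho^2$. For these facts, and for Koebe's
theorem, see~\cite[Chapter~I]{CG}. Both lemmas in this section concern
such a set $\Omega$ and its density~$\rho$.

\begin{lemma}\label{koebe}
If $B(0,R)\subset\Omega$, then
\[
\rho(z)\le C\rho(w),\quad\text{for }z,w\in B(0,R/2),
\]
where $C=108$.
\end{lemma}

\begin{proof}
Take the covering map with $\phi(0)=0$, and let $\psi:B(0,R)\to\D$ be
the branch of $\phi^{-1}$ with $\psi(0)=0$. Then $\psi$ is univalent
and $\rho=2|\psi'|/(1-|\psi|^2)$ in $B(0,R)$. For $|z|<R/2$, Schwarz's
lemma and Koebe's distortion theorem give
\[
|\psi(z)|\le\frac12\quad\text{and}\quad
\frac{4}{27}\le\frac{|\psi'(z)|}{|\psi'(0)|}\le 12.
\]
Hence $4/27\le\rho(z)/\rho(0)\le 16$, and the result follows.
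\end{proof}

By the Schwarz--Pick lemma, an analytic self-map of $\Omega$ has
hyperbolic derivative at most~1. We need a version for maps defined
only outside a disc. The proof is the argument used by
Ahlfors~\cite{A} for his extension of Schwarz's lemma.

\begin{lemma}\label{ahlfors}
Suppose that $\overline{B(0,r)}\subset\Omega$, and put
$X=\Omega\setminus B(0,r)$. Let $f$ be analytic in a neighbourhood of
$X$, with $f(X)\subset\Omega$, and define
\begin{equation}\label{lambda}
\lambda(z)=\frac{\rho(f(z))|f'(z)|}{\rho(z)},\quad\text{for }z\in X.
\end{equation}
If $K\ge 1$ and $\lambda(z)\le K$ for $|z|=r$, then $\lambda(z)\le K$
for all $z\in X$.
\end{lemma}

\begin{proof}
Let $z_0\in X$, take the covering map with $\phi(0)=z_0$, and fix
$t\in(0,1)$. On the compact set
\[
E=\{u:|u|\le 1,\ |\phi(tu)|\ge r\},
\]
which contains~0, put $g(u)=f(\phi(tu))$ and consider the continuous
function
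\[
v(u)=\tfrac12(1-|u|^2)\,\rho(g(u))|g'(u)|
=\lambda(\phi(tu))\,\frac{t(1-|u|^2)}{1-t^2|u|^2};
\]
the second equality holds by~(\ref{density}). The last fraction is at
most~1. Thus $v(u)\le K$ if $|\phi(tu)|=r$, and $v(u)=0$ if $|u|=1$.

Suppose that the maximum of $v$ on $E$ exceeds $K$. Then it is attained
at an interior point of $E$, near which $g'\ne 0$ and
$v=\rho(g)|g'|/\rho_{\D}$. At this point
\[
\Delta\log v=\rho(g)^2|g'|^2-\rho_{\D}^2=\rho_{\D}^2\,(v^2-1)>0,
\]
which is impossible at a local maximum. Therefore
$t\lambda(z_0)=v(0)\le K$, and we let $t\to 1$.
\end{proof}

\section{Proof of Theorem~\ref{blow}}

Increasing $r$ if necessary, we may assume that $f$ has no pole on the
circle $T=\{z:|z|=r\}$. Take $L\ge 1$ such that $|f'|\le L$ on $T$.
Since $f$ is transcendental, $f'$ is unbounded in $A(r,\infty)$, so
there is a point $z_0\in A(r,\infty)$, not a pole, with
\begin{equation}\label{z0}
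|f'(z_0)|>C^2L,
\end{equation}
where $C$ is the constant in Lemma~\ref{koebe}. Choose $R$ so large
that
\begin{equation}\label{R}
T\cup f(T)\cup\{z_0,f(z_0)\}\subset B(0,R/2).
\end{equation}

Now define open sets
\[
W_0=A(r,R),\quad W_{n+1}=f(W_n)\cap A(r,\infty),\quad
W=\bigcup_{n\ge 0}W_n.
\]
Thus $W$ consists of the points that can be reached from $A(r,R)$
without leaving $A(r,\infty)$, and we have to show that $f(W)$ contains
every finite value that $f$ takes infinitely often. Such a value is
taken at points of arbitrarily large modulus, so it is enough to prove
that $\C\setminus W$ is bounded.

Suppose that $\C\setminus W$ is unbounded. Then $W$ contains no pole,
because the image of a neighbourhood of a pole is a neighbourhood
of~$\infty$. The open set
\[
\Omega=W\cup B(0,R)=W\cup\overline{B(0,r)}
\]
also has unbounded complement, so it has a hyperbolic density $\rho$.
We have $f(W)\subset\Omega$, by the definition of $W$, and
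$f(T)\subset\Omega$, by~(\ref{R}). Hence the function $\lambda$
in~(\ref{lambda}) is defined on $\Omega\setminus B(0,r)=W\cup T$.
By Lemma~\ref{koebe},~(\ref{z0}) and~(\ref{R}),
\[
\lambda(z)\le CL,\quad\text{for }z\in T,\quad\text{whereas}\quad
\lambda(z_0)\ge\frac{|f'(z_0)|}{C}>CL.
\]
This contradicts Lemma~\ref{ahlfors}, with $K=CL$, and so
Theorem~\ref{blow} is proved.

\medskip
{\it Remark}\quad If $f$ is entire, then even Section~2 can be omitted.
Choose $R>r$ so that $B(0,R)$ meets $J(f)$ and contains
$f(\overline{B(0,r)})$. Then $f(\Omega)\subset\Omega$, so $\Omega$
omits at most one point of~$\C$, by Montel's theorem, and
$\C\setminus W$ is bounded. If $f$ has infinitely many poles, then it
is enough to choose $R$ so that $A(r,R)$ contains one of them; poles
are used in a similar way in~\cite{D,RS11}.

\section{Proof of Theorem~\ref{main}}

By Picard's theorem, $f$ takes all but at most two values infinitely
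often. So we can choose $0<r_1<r_2<\cdots$, with $r_j\to\infty$, such
that every $w\in\C$ with $|w|\ge r_1$ is taken infinitely often. Also,
$J(f)$ is infinite and backwards invariant, so it is unbounded, by
Picard's theorem again. For $j\in\N$, let $R_j$ be given by
Theorem~\ref{blow} with $r=r_j$, and increase $R_j$ if necessary so
that the annulus
\[
A_j=A(r_j,R_j)
\]
meets $J(f)$. First we make Theorem~\ref{blow} uniform.

\begin{lemma}\label{uniform}
For each $j\in\N$ there exists $b_j\in\N$ such that every
$w\in A_j\cup A_{j+1}$ can be written as $w=f^m(z)$, where
\begin{equation}\label{block}
z\in A_j,\quad 1\le m\le b_j\quad\text{and}\quad
r_j<|f^n(z)|<b_j,\quad\text{for }0\le n<m.
\end{equation}
\end{lemma}

\begin{proof}
For $b\in\N$, let $G_b$ be the set of points $w\in\C$ that can be
written in this way with $b$ in place of $b_j$. For fixed $m$ the
conditions on $z$ are open, and $f$ is an open map, so $G_b$ is open.
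The sets $G_b$ increase with $b$, and by Theorem~\ref{blow} they cover
the compact set $\overline{A_j}\cup\overline{A_{j+1}}$. Hence one of
them contains it.
\end{proof}

When~(\ref{block}) holds, we call $z,f(z),\ldots,f^{m-1}(z)$ a {\it
block of level}~$j$ {\it leading to} $f^m(z)$. The orbit that we want
will be a limit of orbits made up of many blocks of level~1, then many
of level~2, and so on. Since $a_n\to\infty$, we can choose $d_j\in\N$,
for $j\in\N$, such that
\begin{equation}\label{dj}
a_n\ge b_{j+1},\quad\text{for }n\ge d_j.
\end{equation}

Fix $k\in\N$ and a point of $A_k\cap J(f)$. Working backwards from this
point, choose $d_k$ blocks of level~$k$, then $d_{k-1}$ blocks of
level~$k-1$, and so on down to $d_1$ blocks of level~1, each leading to
the first point of the block chosen just before it. This is possible by
Lemma~\ref{uniform}, since a block of level~$j$ starts in $A_j$ and
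every point of $A_j$ or $A_{j+1}$ has a block of level~$j$ leading to
it. Read forwards, these blocks form an initial part, with at least $k$
terms, of the orbit of a point $\zeta_k\in A_1$. By backwards
invariance, $\zeta_k\in J(f)$.

Let $0\le n<k$, and let $\ell$ be the level of the block in which the
term $f^n(\zeta_k)$ occurs, so that $r_\ell<|f^n(\zeta_k)|<b_\ell$. If
$\ell\ge 2$, then this term comes after $d_{\ell-1}$ blocks of
level~$\ell-1$, so $n\ge d_{\ell-1}$ and hence $b_\ell\le a_n$,
by~(\ref{dj}). Therefore
\begin{equation}\label{upper}
|f^n(\zeta_k)|\le\max\{b_1,a_n\},\quad\text{for }0\le n<k.
\end{equation}
On the other hand, for each $j\in\N$ the blocks of level less than~$j$
have at most $N_j=\sum_{i<j}b_id_i$ terms in all. So $\ell\ge j$
whenever $n\ge N_j$, and thus
\begin{equation}\label{lower}
|f^n(\zeta_k)|\ge r_j,\quad\text{for }N_j\le n<k.
\end{equation}
Note that $N_j$ does not depend on~$k$.

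Since $A_1$ is bounded and $J(f)$ is closed, a subsequence of
$(\zeta_k)$ converges to some $\zeta\in J(f)$. Now $f:\C\to\hat{\C}$ is
continuous, so it follows from~(\ref{upper}), by induction on~$n$, that
$f^n(\zeta)$ is defined and finite and is the limit of $f^n(\zeta_k)$
along this subsequence. Hence, by~(\ref{upper}) and~(\ref{lower}),
\begin{equation}\label{final}
r_j\le|f^n(\zeta)|\le\max\{b_1,a_n\},\quad\text{for }j\in\N
\text{ and }n\ge N_j.
\end{equation}
The first inequality shows that $\zeta\in I(f)$, since $r_j\to\infty$.
The second, with $j=1$, shows that $|f^n(\zeta)|\le a_n$ as soon as $n$
is so large that $a_n\ge b_1$. Thus Theorem~\ref{main} is proved.

\medskip
{\it Remarks}\quad 1.\; The number $r_1$ can be as large as we like,
$b_1$ does not depend on $(a_n)$, and $N_1=0$. So if $a_n\ge b_1$ for
all $n\ge 0$, then~(\ref{final}) gives $r_1\le|f^n(\zeta)|\le a_n$ for
all $n\ge 0$. For entire functions, this refinement was deduced
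from~\cite{RS15} by Rempe~\cite[Theorem~2.1]{R}.

2.\; Compactness gives no estimate for $b_j$. Thus the argument does
not replace the covering lemmas of~\cite{RS11,RS15} in quantitative
results, such as the two-sided estimate in~\cite[Theorem~2]{RS11}.

\end{document}
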